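\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Reach}{\mathcal{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short Proofs for the Monniaux Problem\\ with Semilinear Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for the Monniaux Problem}
\institute{}
\maketitle

\begin{abstract}
The Monniaux Problem is to decide whether a given abstract domain contains an
inductive invariant proving a given program safe. Fijalkow, Lefaucheux,
Ohlmann, Ouaknine, Pouly, and Worrell showed that it is undecidable for
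semilinear invariants and two linear transitions, and decidable for closed
semilinear invariants and one linear transition.

We give short proofs of both theorems. Undecidability follows from a single
reduction, in dimension $19$. Decidability follows from a formula for the
intersection of all closed semilinear invariants, which we prove by a rescaling
argument. The same argument also decides the problem for invariants that need
not be closed.
\end{abstract}

\section{Introduction}

The standard way to prove that a program avoids a bad state is to exhibit an
inductive invariant: a set of states that contains the initial one, is preserved
by every transition, and omits the bad one. Static analysers look for such sets
within a fixed family, called an abstract domain. The \emph{Monniaux
Problem}~\cite{Mon19} asks whether one can decide if the domain contains a
suitable set at all.

The answer depends on the domain and on the programs. For affine programs
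without guards, the strongest invariant given by affine equalities is
computable, by work of Karr~\cite{Karr76}, and so is the strongest one given by
polynomial equalities, by work of Hrushovski \emph{et al.}~\cite{HOPW18}. For a
single linear loop there are decision procedures for semialgebraic
invariants~\cite{FOOPW17}, and o-minimal invariants are studied
in~\cite{ACOW18}. For convex polyhedra, Monniaux proved undecidability first
with a quadratic guard~\cite{Mon19} and recently with linear guards
only~\cite{Mon26}.

This paper concerns \emph{semilinear} sets, that is, finite unions of polyhedra.
The two main results for this domain are due to Fijalkow, Lefaucheux, Ohlmann,
Ouaknine, Pouly, and Worrell~\cite{F19,F25}.

\begin{theorem}\label{th:undec}
Given $A,B\in\Q^{d\times d}$ and $x,y\in\Q^d$, it is undecidable whether some
semilinear set $\I\subseteq\R^d$ satisfies
\begin{enumerate}
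\item $x\in\I$;
\item $A\I\subseteq\I$ and $B\I\subseteq\I$; and
\item $y\notin\I$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in~\cite{F19} gives $d=336$, and a separate reduction gives $d=27$ for
closed invariants. Ours gives $d=19$ in both cases. As in~\cite{F19}, the
coefficients of $\I$ may be rational, algebraic, or real, and semilinear sets
may be replaced by semialgebraic or o-minimal ones.
\end{remark}

\begin{theorem}\label{th:dec}
Given a $d\times d$ matrix $A$ and points $x,y$, all with rational or real
algebraic entries, it is decidable whether some closed semilinear set
$\I\subseteq\R^d$ with algebraic coefficients satisfies
\begin{enumerate}
\item $x\in\I$;
\item $A\I\subseteq\I$; and
\item $y\notin\I$.
\end{enumerate}
For fixed $d$, polynomial time suffices.
\end{theorem}

\begin{remark}
Complex algebraic entries are covered by identifying $\C^d$ with $\R^{2d}$. We
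also show that the theorem stays true if the word ``closed'' is deleted, a case
not treated in~\cite{F19}.
\end{remark}

Our purpose is to prove both theorems more simply.\footnote{Comparisons and
pointers to~\cite{F19} refer to its full arXiv version. We know of no proofs
other than those of~\cite{F19} and of its 51-page journal version~\cite{F25},
whose full text we have not consulted.}
For Theorem~\ref{th:undec}, the proof in~\cite{F19} designs a program with guards
and a counter, simulates the guards by sixteen matrices of dimension $21$, and
packs these into two matrices. We need neither guards nor a counter. We multiply
the usual encoding of Post's problem by $-2$, so that a mismatch is driven to
infinity while an infinite match still tends to zero.

For Theorem~\ref{th:dec}, the hard case is that of eigenvalues of modulus one
that are not roots of unity. In~\cite{F19}, diagonal matrices are treated with
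the theorems of Skolem--Mahler--Lech and Kronecker, Jordan blocks by an induction
involving a local analysis of faces, and repeated eigenvalues by a further
induction. We replace all of this by two lemmas, which use neither theorem and
treat all Jordan blocks at once. Lemma~\ref{lem:interior} shows that an invariant
has non-empty interior. Lemma~\ref{lem:dichotomy}, the main new step, shows that
its complement then has none. A four-line lemma also replaces the convex-hull
constructions for the remaining eigenvalues.

Several ingredients are borrowed. From~\cite{F19} we keep the reduction from the
infinite Post problem, its use of K\"onig's lemma, and the observation that an
infinite semilinear subset of a line contains an interval. Encoding pairs of
words by matrices goes back to Paterson~\cite{Pat70}, and packing many matrices
into two is standard~\cite{CK98,HH07}. For one matrix, we keep from~\cite{F19}
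the division by type of eigenvalue, the invariant for a repeated root of unity,
the passage to a power of $A$, and the projection that removes the contracting
coordinates. Arguments about top-dimensional pieces and about frontiers occur
there in the diagonal case. Intersecting finitely many preimages to obtain an
invariant is familiar in control theory~\cite{GT91}. Finally, the rescaling we
use is the textbook device for making the off-diagonal entries of a Jordan block
small~\cite{HJ}.

\section{Preliminaries}\label{sec:prel}

\subsection{Algebraic numbers and two decision problems}

An algebraic number is represented by its minimal polynomial and an isolating
approximation. The field generated by a fixed number of algebraic numbers can be
constructed in polynomial time. Arithmetic, factorisation of polynomials, and
comparison of moduli in that field also take polynomial time~\cite{Cohen,Len92}.

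We use two further published results, in the same form as~\cite{F19}. An
instance of \emph{$\omega$-PCP} consists of nine pairs
$(u_1,v_1),\dots,(u_9,v_9)$ of non-empty words over a two-letter alphabet. A
\emph{solution} is an infinite sequence $i_1i_2\cdots$ such that
$u_{i_1}u_{i_2}\cdots=v_{i_1}v_{i_2}\cdots$.

\begin{theorem}[Halava and Harju~\cite{HH06}]\label{th:pcp}
It is undecidable whether an instance of $\omega$-PCP has a solution.
\end{theorem}

\begin{theorem}[Kannan and Lipton~\cite{KL86}]\label{th:kl}
Given a rational square matrix $A$ of any size and rational vectors $x,y$, one
can decide in polynomial time whether $A^nx=y$ for some $n\in\N$.
\end{theorem}

\subsection{Semilinear sets}

A \emph{polyhedron} in a finite-dimensional real vector space is the solution set
of finitely many strict or non-strict affine inequalities. A \emph{semilinear
set} is a finite union of polyhedra. Coefficients are arbitrary reals unless we
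say otherwise. Semilinear sets are preserved by Boolean operations, topological
closure, and images and preimages under affine maps. A set $X$ is \emph{stable}
under a map $T$ if $TX\subseteq X$.

The \emph{dimension} of a non-empty semilinear set $X$ is the least $m$ such that
finitely many $m$-dimensional affine subspaces cover $X$. A \emph{carrier} of $X$
is an affine subspace $F$ of that dimension such that $X\cap F$ has non-empty
interior in $F$.

\begin{lemma}[Carriers]\label{lem:carriers}
A non-empty semilinear set $X$ has finitely many carriers, and at least one. The
part of $X$ outside them is empty or of smaller dimension. If $X$ is stable under
an invertible linear map $T$, then $T$ permutes the carriers.
\end{lemma}

\begin{proof}
Write $X$ as a finite union of non-empty polyhedra. Each has non-empty interior
in its affine hull, and a non-empty open subset of an affine space is never
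covered by finitely many proper affine subspaces. So the carriers are exactly the
affine hulls of largest dimension, which gives the first two claims. The map $T$
sends carriers to carriers injectively, which gives the third.
\qed
\end{proof}

\section{Main results overview}\label{sec:results}

Given some matrices and a point $x$, an \emph{invariant} is a set that contains
$x$ and is stable under each matrix. It is \emph{separating} if it omits the
target $y$.

\subsection{Undecidability for two matrices}

Call a subset of $\R^d$ \emph{tame} if it meets the first coordinate axis in a
finite union of points and intervals. Semilinear sets, semialgebraic sets, and
sets definable in an o-minimal expansion of the real field are all tame. In view
of Theorem~\ref{th:pcp}, the next statement therefore gives
Theorem~\ref{th:undec} and all the variants listed after it.

\begin{theorem}\label{th:reduction}
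From an instance of $\omega$-PCP with $u_i\neq v_i$ for all $i$, one can compute
$A,B\in\Q^{19\times19}$ and $x,y\in\Q^{19}$ with the following properties.
\begin{enumerate}
\item The target $y$ is outside the closure of the set of points reachable
from~$x$.
\item If there is a solution, then no tame invariant is separating.
\item If there is no solution, then there is a separating invariant that is
closed and semilinear, with rational coefficients.
\end{enumerate}
\end{theorem}

The hypothesis is harmless, since a pair with $u_i=v_i$ yields the solution
$iii\cdots$. The first property says that the instances are \emph{robust} in the
sense of~\cite{F19}. The proof is in Section~\ref{sec:undec}.

\subsection{Decidability for simple linear loops}

Now consider a single matrix $A$ and points $x,y$, with real algebraic entries.
Let $\Orb=\{A^nx\mid n\in\N\}$, let $V$ be the real span of $\Orb$, and let $\mu$
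be the minimal polynomial of $A$ on $V$. We define a set $L\subseteq V$.

Call the loop \emph{divergent} if $\mu$ has a root of modulus greater than $1$,
or a multiple root that is a root of unity. In that case put $L=\emptyset$.

Otherwise, sort the roots of $\mu$ into those of modulus less than $1$, the roots
of unity, and the other roots of modulus $1$. Each class is closed under
conjugation, so we get a decomposition into real $A$-stable subspaces
\[
V=V_s\oplus V_p\oplus V_r,\qquad z=z_s+z_p+z_r ,
\]
the \emph{shrinking}, \emph{periodic}, and \emph{rotating} parts. Let $q\geq1$ be
the least common multiple of the orders of the roots of unity that occur as a
root of $\mu$ or as a quotient of two non-zero roots of $\mu$. Put
\[
W=\operatorname{span}_\R\{A^{qn}x_r\mid n\in\N\},
\qquad
L=\bigcup_{j=0}^{q-1}A^j(x_p+W).
\]

\begin{theorem}\label{th:formula}
The intersection of all closed semilinear invariants is $\Orb\cup L$. If
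$y\notin\Orb\cup L$, then there is a closed semilinear separating invariant with
algebraic coefficients.
\end{theorem}

Thus Theorem~\ref{th:dec} comes down to testing whether $y\in\Orb\cup L$. Both
theorems are proved in Section~\ref{sec:dec}. In the following examples, $R$ is a
plane rotation of infinite order with algebraic entries.

\begin{example}
Let $A=\diag(R,-1,\frac12)$ and $x=(1,0,1,1)$. Then $q=2$, and $L$ is the pair of
planes $\R^2\times\{\pm1\}\times\{0\}$. The set $\Orb\cup L$ has infinitely many
isolated points, so there is no least closed semilinear invariant.
\end{example}

\begin{example}
Let $T=\left[\begin{smallmatrix}R&\id\\0&R\end{smallmatrix}\right]$ and
$z=(0,0,1,0)$. For $A=T$ and $x=z$ we get $L=\R^4$, although the orbit tends to
infinity. For $A=\diag(T,-T)$ and $x=(z,Mz)$, where $M$ commutes with $T$, we get
$L=\{(w,\pm Mw)\mid w\in\R^4\}$.\footnote{The choice $Mw=(w_3,w_4,0,0)-7w$ gives
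the second starting point of Example~5 in the arXiv version of~\cite{F19}. The
six-dimensional set displayed there is an invariant, but it is not the minimal
one.}
\end{example}

\section{Undecidability proof}\label{sec:undec}

We prove Theorem~\ref{th:reduction}. Take the alphabet to be $\{1,2\}$, and let
$[u]\in[0,\frac2{15}]$ be the number written $0.u$ in base $16$. Then
$[uv]=[u]+16^{-|u|}[v]$. Suppose that two distinct words $u,v$, padded with
zeros, first differ at position $p$, and that their digits there differ by
$\delta\in\{1,2\}$. Later positions contribute at most $\frac2{15}16^{-p}$ to the
difference, so
\begin{equation}\label{eq:digits}
\bigl|[u]-[v]\bigr|=\delta\,16^{-p}\,\theta
\qquad\text{with}\qquad \tfrac{13}{15}\leq\theta\leq\tfrac{17}{15}.
\end{equation}

\subsection{The construction}

Write points of $\R^{19}$ as $(s,a,b)\in\R\times\R^9\times\R^9$. Let
$e_1,\dots,e_9$ be the standard basis of $\R^9$, and let $\sigma$ be the shift
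with $\sigma e_i=e_{i+1}$ for $i<9$ and $\sigma e_9=0$. Put $x=(0,e_1,e_1)$,
$y=(3,0,0)$, and
\begin{align*}
A(s,a,b)&=(s,\sigma a,\sigma b),\\
B(s,a,b)&=-2\Bigl(s+\sum_i\bigl([u_i]a_i-[v_i]b_i\bigr),\
\sum_i16^{-|u_i|}a_i\,e_1,\ \sum_i16^{-|v_i|}b_i\,e_1\Bigr).
\end{align*}
For $w=i_1\cdots i_n\in\{1,\dots,9\}^*$, let $u_w=u_{i_1}\cdots u_{i_n}$ and
$v_w=v_{i_1}\cdots v_{i_n}$. Let
\[
x_w=(-2)^{|w|}\bigl([u_w]-[v_w],\ 16^{-|u_w|}e_1,\ 16^{-|v_w|}e_1\bigr),
\]
and let $s_w$ be its first coordinate. For the empty word, $x_w=x$. For
$1\leq i\leq9$,
\[
BA^{i-1}x_w=x_{wi},\qquad A^9x_w=(s_w,0,0).
\]
On the first axis, $A$ is the identity and $B$ is multiplication by $-2$. Hence
the set of reachable points is $\Reach=\bigcup_w\Reach_w$, where
\[
\Reach_w=\{A^ix_w\mid0\leq i\leq8\}\cup\{((-2)^js_w,0,0)\mid j\in\N\}.
\]

\subsection{Correctness}

\paragraph{Robustness.}
By~\eqref{eq:digits}, the first coordinate of a reachable point is $0$ or
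$\pm2^k\theta$, with $k$ an integer and
$\frac{13}{15}\leq\theta\leq\frac{17}{15}$. It therefore avoids the interval
$(\frac{34}{15},\frac{52}{15})$, which contains~$3$.

\paragraph{Suppose that there is a solution.}
If $w$ is its prefix of length $n$, then $u_w$ and $v_w$ agree on their first $n$
letters, so $|s_w|\leq8^{-n}$ by~\eqref{eq:digits}. Two consecutive prefixes $w$
and $wi$ cannot have $s_w=s_{wi}=0$, as this would force $u_i=v_i$. So the
non-zero numbers $s_w$ accumulate at $0$.

Let $\I$ be a tame invariant. The set $\{s\mid(s,0,0)\in\I\}$ is a finite union
of points and intervals and contains every $s_w$. It thus contains $(0,\eps)$ or
$(-\eps,0)$ for some $\eps>0$. Being stable under multiplication by $-2$, it
contains every non-zero real. Hence $y\in\I$.

\paragraph{Suppose that there is no solution.}
The set
\[
E=\Bigl\{(s,a,b)\Bigm| |s|\geq4,\ \sum_i|a_i|\leq1,\ \sum_i|b_i|\leq1\Bigr\}
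\]
is stable under $A$. It is stable under $B$ because $2(4-\frac4{15})\geq4$ and
$\frac2{16}\leq1$. So $\Reach\cup E$ is a separating invariant. It has the
required form provided that $\Reach\setminus E$ is finite, which we now check.

The words $w$ for which one of $u_w,v_w$ is a prefix of the other form a tree
with no infinite branch. By K\"onig's lemma this tree is finite, so it has no
word of some length $m$. For each $w$ of length $m$, the words $u_w$ and $v_w$
disagree at a position present in both. Let $p$ bound these finitely many
positions. A disagreement persists when $w$ is extended, so~\eqref{eq:digits}
gives
\[
|s_w|\geq\tfrac{13}{15}\,16^{-p}\,2^{|w|}\qquad\text{whenever }|w|\geq m.
\]
Hence $x_w\in E$, and so $\Reach_w\subseteq E$, for all but finitely many $w$.
Moreover each set $\Reach_w\setminus E$ is finite, since $(-2)^js_w$ is either
constantly zero or tends to infinity in modulus. This proves
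Theorem~\ref{th:reduction}.
\qed

\section{Decidability proofs}\label{sec:dec}

After a brief normalization, we construct a separating invariant for each
$y\notin\Orb\cup L$ (Section~\ref{sec:positive}). We then show that every closed
semilinear invariant contains $L$ (Section~\ref{sec:negative}). Together these
prove Theorem~\ref{th:formula}. The algorithm is in Section~\ref{sec:algorithm}.

\subsection{Normalization}

The space $V$ is itself a closed semilinear invariant with algebraic
coefficients, and any invariant can be intersected with it. We therefore assume
that $y\in V$ and work inside $V$.

Each $z\in V$ equals $h(A)x$ for a real polynomial $h$ that is unique modulo
$\mu$. A root $\lambda$ of $\mu$ thus gives an $\R$-linear map
$\psi_\lambda:V\to\C$, defined by $\psi_\lambda(z)=h(\lambda)$, with
\begin{equation}\label{eq:psi}
\psi_\lambda(x)=1,\qquad \psi_\lambda(Az)=\lambda\psi_\lambda(z).
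\end{equation}
A multiple root gives a second map $\varphi_\lambda(z)=\lambda h'(\lambda)$, with
\begin{equation}\label{eq:phi}
\varphi_\lambda(x)=0,\qquad
\varphi_\lambda(Az)=\lambda\bigl(\varphi_\lambda(z)+\psi_\lambda(z)\bigr).
\end{equation}

For a non-divergent loop, write $B=A^q$. The roots of unity among the roots of
$\mu$ are simple, so $B$ is the identity on $V_p$. On $W$, the complex
eigenvalues of $B$ satisfy:
\begin{enumerate}
\item[(a)] each has modulus $1$ and is not a root of unity;
\item[(b)] no quotient of two distinct ones is a root of unity.
\end{enumerate}
For (b), if $\lambda_1^q/\lambda_2^q$ is a root of unity then so is
$\lambda_1/\lambda_2$, and hence $\lambda_1^q=\lambda_2^q$ by the choice of $q$.
By (a) we have $BW=W$, and so $AL=L$.

\subsection{Positive cases}\label{sec:positive}

A \emph{trap} is a closed semilinear set $P\subseteq V$, with algebraic
coefficients, that contains $A^nx$ for all large $n$ and is stable under $A^k$
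for some $k\geq1$.

\begin{lemma}\label{lem:trap}
Every trap $P$ contains a trap $P^*$ that is stable under $A$. If
$y\notin\Orb\cup P$, then $\Orb\cup P^*$ is a closed semilinear separating
invariant with algebraic coefficients.
\end{lemma}

\begin{proof}
Let $P^*=\{z\mid z,Az,\dots,A^{k-1}z\in P\}$. It is closed and semilinear, and it
contains $A^nx$ for all large $n$. It is stable under $A$ because $z\in P$
implies $A^kz\in P$. The second claim holds because $\Orb\setminus P^*$ is
finite.
\qed
\end{proof}

Let $y\notin\Orb\cup L$. It suffices to find a trap that omits $y$. One of the
following cases applies.

\begin{itemize}
\item \emph{Some root $\lambda$ of $\mu$ has $|\lambda|>1$.} Choose an integer
$\rho>|\psi_\lambda(y)|$ and take
\[
P=\{z\mid\max(|\re\psi_\lambda(z)|,|\im\psi_\lambda(z)|)\geq\rho\}.
\]
By~\eqref{eq:psi}, it contains $A^nx$ for large $n$, and it is stable under $A^k$
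as soon as $|\lambda|^k\geq\sqrt2$.

\item \emph{Some multiple root $\lambda$ of $\mu$ is a root of unity.} Choose an
integer $\rho>|\varphi_\lambda(y)|$ and take
\[
P=\bigcup_\zeta\{z\mid\psi_\lambda(z)=\zeta,\
\re(\varphi_\lambda(z)/\zeta)\geq\rho\},
\]
where $\zeta$ ranges over the finitely many powers of $\lambda$.
By~\eqref{eq:psi} and~\eqref{eq:phi}, applying $A$ multiplies $\psi_\lambda$ by
$\lambda$ and adds $1$ to $\varphi_\lambda/\psi_\lambda$. So $P$ is stable under
$A$ and contains $A^nx$ for $n\geq\rho$.

\item \emph{The loop is not divergent and $y_s\neq0$.} For rational $\eps>0$, let
\[
P_\eps=\{z\mid\|z_s\|_\infty\leq\eps\}.
\]
This is a trap, because $A^n\to0$ on $V_s$. It omits $y$ when $\eps$ is small.

\item \emph{The loop is not divergent and $y_s=0$.} Take $P=V_s+L$. It is stable
under $A$ and contains $x$. It omits $y$ because $y\notin L$ and
$L\subseteq V_p\oplus V_r$.
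\end{itemize}

\subsection{Negative cases}\label{sec:negative}

In the next two lemmas, $B$ is any linear map satisfying (a) and (b) on a
finite-dimensional real vector space $W$. A vector $w$ is \emph{cyclic} if the
vectors $B^nw$, for $n\in\N$, span $W$.

\begin{lemma}\label{lem:interior}
A $B$-stable semilinear set $J\subseteq W$ that contains a cyclic vector $w$ has
non-empty interior.
\end{lemma}

\begin{proof}
Among the $B$-stable semilinear subsets of $J$ that contain $w$, choose one, $X$,
of least dimension. Let $Z$ be the union of its carriers. By
Lemma~\ref{lem:carriers} we have $BZ=Z$, so $X\setminus Z$ is $B$-stable. It is
also semilinear, and empty or of smaller dimension, so it omits $w$. Thus $w$
lies on a carrier $F$, and $B^kF=F$ for some $k\geq1$. It remains to show that
$F=W$.

First, $B$ is a polynomial in $B^k$. Indeed, let $\nu$ and $\nu_k$ be the minimal
polynomials of $B$ and $B^k$. Then $\nu(t)$ divides $\nu_k(t^k)$. A root
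$\lambda$ of $\nu$ is non-zero, so $\lambda^k$ is a root of $\nu_k$ of at least
the same multiplicity. By (b), distinct roots $\lambda$ give distinct roots
$\lambda^k$. Hence $\deg\nu_k\geq\deg\nu$, and the inclusion
$\R[B^k]\subseteq\R[B]$ is an equality.

The linear space $F-w$ is stable under $B^k$, hence under $B$, and it contains
$(B^k-\id)w$. As $w$ is cyclic, it contains $(B^k-\id)W$, which equals $W$
by~(a).
\qed
\end{proof}

The idea of the second lemma is to look at $J$ from far away, with a different
scale for each position in a Jordan block. In the limit $B$ becomes an isometry,
while both $J$ and its complement remain visible.

\begin{lemma}\label{lem:dichotomy}
If $J\subseteq W$ is semilinear and $B$-stable, then $J$ or $W\setminus J$ has
empty interior.
\end{lemma}

\begin{proof}
Suppose that both have non-empty interior.

\medskip\noindent\emph{Rescaling the map.}
By (a), $B$ has no real eigenvalue. Its real Jordan form thus lets us regard $W$
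as a complex vector space on which $B$ is $\C$-linear. In each Jordan block, with
eigenvalue $\lambda$, choose a basis $e_0,\dots,e_h$ such that
$Be_j=\lambda(e_j+e_{j+1})$, where $e_{h+1}=0$. For $n\geq1$ define
\[
Se_j=\lambda e_j,\qquad Ne_j=e_{j+1},\qquad D_ne_j=n^je_j .
\]
Let $W_j$ be the complex span of the vectors $e_j$ of all blocks, so that
$W=\bigoplus_jW_j$ and $NW_j=W_{j+1}$. Let $\Pi$ be the projection onto $W_0$.

We have $B=S(\id+N)$, the map $S$ commutes with $N$ and $D_n$, and
$D_n^{-1}ND_n=N/n$. Therefore
\begin{equation}\label{eq:onestep}
D_n^{-1}BD_n=S(\id+N/n)\longrightarrow S .
\end{equation}
The powers of $S$ lie in a compact group, so $S^n\to\id$ along some infinite set
$\Omega\subseteq\N$. Also $D_n^{-1}\to\Pi$. Along $\Omega$, for either sign, we
obtain
\begin{equation}\label{eq:manysteps}
D_n^{-1}B^{\pm n}=S^{\pm n}(\id+N/n)^{\pm n}D_n^{-1}
\longrightarrow\exp(\pm N)\,\Pi .
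\end{equation}

\medskip\noindent\emph{Rescaling the set.}
Define $J$ by a Boolean formula in the signs of finitely many non-constant real
affine functions $f_i$. Let $j(i)$ be the largest $j$ such that $f_i$ depends on
the $W_j$-component of its argument. The functions $n^{-j(i)}f_i\circ D_n$
converge coefficientwise to a non-constant affine function $g_i$, which depends
on the $W_{j(i)}$-component alone.

Call a point \emph{regular} if no $g_i$ vanishes there. Let $G$ be the set of
regular points that satisfy the formula for $J$ with each $f_i$ replaced by
$g_i$, and let $G'$ be the set of the other regular points. Both sets are open.
If $z_n\to z$ along an infinite set of indices $n$, then
$n^{-j(i)}f_i(D_nz_n)\to g_i(z)$. So if $z$ is regular, all large indices in that
set satisfy
\begin{equation}\label{eq:transfer}
D_nz_n\in J\iff z\in G .
\end{equation}

\medskip\noindent\emph{Both $G$ and $G'$ are non-empty.}
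The $W_j$-component of $\exp(\pm N)\Pi z$ is $(\pm N)^j\Pi z/j!$, which ranges
over all of $W_j$ as $z$ varies. So each $g_i\circ\exp(\pm N)\Pi$ is
non-constant, and both points $\exp(\pm N)\Pi z$ are regular for all $z$ outside
finitely many hyperplanes. By our assumption, we can choose $z\in J$ and
$z'\notin J$ outside these hyperplanes. Stability gives $B^nz\in J$ and
$B^{-n}z'\notin J$ for all $n\in\N$. Apply~\eqref{eq:transfer} to the sequences
$D_n^{-1}B^nz$ and $D_n^{-1}B^{-n}z'$. By~\eqref{eq:manysteps}, we get
$\exp(N)\Pi z\in G$ and $\exp(-N)\Pi z'\in G'$.

\medskip\noindent\emph{The closure $K$ of $G$ satisfies $SK=K$.}
Let $z\in G$ be such that $Sz$ is regular. For large $n$ we have $D_nz\in J$
by~\eqref{eq:transfer}, and so $BD_nz\in J$. Apply~\eqref{eq:transfer} to the
sequence $D_n^{-1}BD_nz$. By~\eqref{eq:onestep}, we get $Sz\in G$. Such points
$z$ are dense in $K$, so $SK\subseteq K$. Since $S^{n-1}\to S^{-1}$ along
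$\Omega$ and $K$ is closed, also $S^{-1}K\subseteq K$.

\medskip\noindent\emph{The contradiction.}
The frontier $\partial K$ is semilinear, stable under $S$, and contained in the
hyperplanes $g_i=0$. It separates the non-empty open sets $G$ and $G'$, which
finitely many affine subspaces of codimension at least two cannot do. Its
carriers are therefore real hyperplanes. By Lemma~\ref{lem:carriers}, some power
$S^k$ with $k\geq1$ maps one of them onto itself, and so $S^k$ has a real
eigenvalue. But $S$ has the same eigenvalues as $B$, and by (a) none of their
$k$-th powers is real.
\qed
\end{proof}

We can now finish the proof of Theorem~\ref{th:formula}. Let $\I$ be a closed
semilinear invariant. It contains $\Orb$, and we must show that it contains $L$.
We may assume that the loop is not divergent. Fix a rational $\eps>0$, let
$P_\eps^*\subseteq P_\eps$ be the $A$-stable trap given by Lemma~\ref{lem:trap},
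and put
\[
J=\{w\in W\mid v+x_p+w\in\I\cap P_\eps^*\text{ for some }v\in V_s\}.
\]
This set is semilinear, and it is stable under $B=A^q$ because $Bx_p=x_p$. For
large $n$ it contains $B^nx_r$, which is cyclic because $x_r$ is cyclic and $B$
is invertible on $W$. By Lemmas~\ref{lem:interior} and~\ref{lem:dichotomy}, $J$
is dense in $W$. Hence every point of $x_p+W$ is at distance at most $\eps$ from
$\I$. As $\eps$ is arbitrary and $\I$ is closed, $x_p+W\subseteq\I$. Stability
under $A$ gives $L\subseteq\I$.
\qed

\subsection{The algorithm}\label{sec:algorithm}

We prove Theorem~\ref{th:dec}. By Theorem~\ref{th:formula}, the answer is
positive exactly when $y\notin\Orb\cup L$. Compute $V$, $\mu$, and the number
field $\K$ generated by the input entries and the roots of $\mu$. Let $\Delta$ be
its degree.

To test whether $y\in\Orb$, identify $\K^d$ with $\Q^{d\Delta}$ and apply
Theorem~\ref{th:kl}.

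The roots of unity in $\K$ form a cyclic group. If its order is $m$, then Euler's
totient of $m$ lies between $\sqrt{m/2}$ and $\Delta$, so $m\leq2\Delta^2$. We
can thus recognise roots of unity and find their orders by trying all exponents
up to $2\Delta^2$. This lets us decide divergence and compute $q$, which divides
$m$. For a non-divergent loop, linear algebra over $\K$ gives $x_p$ and $x_r$,
and $W$ is spanned by the vectors $A^{qn}x_r$ with $n<d$. Testing whether
$y\in L$ then amounts to solving $q$ linear systems.

For fixed $d$, the field $\K$ has a bounded number of generators, and $\Delta$ is
at most $d!$ times the product of the degrees of the input entries. So $\Delta$
and $q$ are polynomially bounded, and every step takes polynomial time.
\qed

\subsection{Invariants that need not be closed}

The two lemmas of Section~\ref{sec:negative} do not assume that $J$ is closed,
and this gives the extension announced in the introduction.

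\begin{theorem}
Theorem~\ref{th:dec} also holds for semilinear sets that are not required to be
closed.
\end{theorem}

\begin{proof}
If $y\in\Orb$ the answer is negative, and if $y\notin\Orb\cup L$ it is positive.
So let $y\in L\setminus\Orb$; in particular the loop is not divergent.

Suppose that $\mu$ has a root $\lambda$ with $0<|\lambda|<1$. By~\eqref{eq:psi},
the set $\{z\in V\mid\psi_\lambda(z)\neq0\}$ is an invariant. Since $\lambda$ is
not an eigenvalue of $A$ on $V_p\oplus V_r$, the map $\psi_\lambda$ vanishes
there. So this invariant omits $y$.

Otherwise $A^dx_s=0$. Let $C\subseteq W$ be the set of cyclic vectors of $B$. Its
complement is the union of the subspaces $h(B)W$, where $h$ ranges over the
irreducible real factors of the minimal polynomial of $B$ on $W$. So $C$ is
semilinear with algebraic coefficients, and $BC=C$. The set
$L'=\bigcup_{j<q}A^j(x_p+C)$ is stable under $A$ and contains $A^nx$ for
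$n\geq d$. Hence $\Orb\cup L'$ is a semilinear invariant.

We claim that it is the least one. Let $\I$ be any semilinear invariant, and let
$J=\{w\in W\mid x_p+w\in\I\}$. This set is $B$-stable and contains the cyclic
vector $B^dx_r$, so it has non-empty interior by Lemma~\ref{lem:interior}. Its
complement is stable under $B^{-1}$, which satisfies (a) and (b) and has the same
cyclic vectors as $B$. If the complement met $C$, it too would have non-empty
interior, contrary to Lemma~\ref{lem:dichotomy}. So $C\subseteq J$ and
$L'\subseteq\I$.

It remains to test whether $y\in L'$. For each $j<q$, the equation
$A^j(x_p+w)=y$ has at most one solution $w\in W$, and a rank computation tells
whether that solution is cyclic.
\qed
\end{proof}

\end{document}
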